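\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\I}{\mathrm{I}}

\title{Hypercontractivity for global functions by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keevash, Lifshitz, Long and Minzer showed that functions on the $p$-biased
cube with small generalised influences are hypercontractive at a noise rate
that does not depend on $p$. Their proof, like its later refinements, transfers
the problem to a space where classical hypercontractivity is available.

We observe that the theorem follows directly by induction on the number of
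coordinates once it is stated for vector-valued functions. The proof takes
under a page, uses neither Fourier analysis nor any earlier hypercontractive
inequality, and improves the noise rate from $1/5$ to $0.46$ (the statement is
false at $1/2$). The same induction gives the sharp inequality of Keller,
Lifshitz and Marcus for general norms and product spaces.
\end{abstract}

\maketitle

\section{Introduction}

The hypercontractive inequality of Bonami \cite{Bon}, Gross \cite{Gro} and
Beckner \cite{Bec} loses its force on the $p$-biased cube as $p\to0$. Keevash,
Lifshitz, Long and Minzer \cite{KLLM} discovered that this is due only to
functions that are strongly affected by a few coordinates: for the remaining
`global' functions, a constant amount of noise is enough. They used this to
sharpen Bourgain's theorem on thresholds, and later forms of their inequality
have found uses as far afield as the Furstenberg--S\'ark\"ozy problem \cite{GS}.

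On the uniform cube, the $(4,2)$-inequality has a well-known proof by a short
induction on the dimension (see \cite[Section 9.1]{OD}). For global functions,
the argument of \cite{KLLM} has two stages.
\begin{itemize}
\item \emph{Transference:} The biased bits are exchanged one at a time for
uniform bits, through a sequence of hybrid functions and noise operators.
The classical inequality is then applied to each of the $2^n$ resulting terms.
\item \emph{Summation:} These terms are added up using the Fourier expansion
and a further application of noise. Only here does globalness enter.
\end{itemize}

\subsection*{Main result}
We give a proof that has neither stage, and is about as long as the usual proof
for the uniform cube. It consists of one elementary estimate for the Euclidean
norm and one induction, in which the inductive hypothesis is the theorem itself.

\subsection{The inequality for global functions}

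Fix $p\in(0,1)$. Norms and expectations on $\{0,1\}^n$ refer to the measure
$\mu_p$, under which the bits are independent and equal $1$ with
probability $p$.

\begin{defn}[Noise operator] \label{def:noise}
For $\rho\in[0,1]$ let $\T_\rho f(x)=\E[f(\mathbf y)]$, where the
$\mathbf y_i$ are independent, and $\mathbf y_i$ is $x_i$ with probability
$\rho$ and a fresh sample of the $i$th coordinate otherwise.
\end{defn}

Let $f_{S\to x}$ denote $f$ with the coordinates in $S$ fixed to $x$. Put
$\partial_if=f_{i\to1}-f_{i\to0}$, and let $\partial_S$ be the composition of
the $\partial_i$ with $i\in S$.

\begin{defn}[\cite{KLLM}]
The \emph{generalised influences} of $f$ are $\I_S(f)=\|\partial_Sf\|_2^2$ for
$S\subseteq[n]$; in particular $\I_\emptyset(f)=\|f\|_2^2$. They are
\emph{$\beta$-small} if all of them are at most $\beta\|f\|_2^2$.
\end{defn}

The main theorem of \cite{KLLM} (Theorem 1.3 there) is the case $\rho=1/5$ of
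the following statement.

\begin{thm} \label{thm:main}
Let $\rho\ge0$ satisfy $4\rho^2+3\rho^4\le1$, as holds whenever
$\rho\le0.46$. If $f\colon\{0,1\}^n\to\R$ has $\beta$-small generalised
influences, then $\|\T_\rho f\|_4\le\beta^{1/4}\|f\|_2$.
\end{thm}

\subsection{Earlier work}

Several other routes to inequalities of this kind are known. O'Donnell and Zhao
\cite{Zha} proved a version for a somewhat different notion of globalness,
reaching the uniform cube through Bourgain's symmetrisation theorem; we rely
here on the account of Hopkins \cite{Hop}, who extended their method. Keller,
Lifshitz and Marcus \cite{KLM} found the optimal order of the noise rate for all
norms, by tensorisation and a reduction to Gaussian hypercontractivity. Ellis,
Kindler and Lifshitz \cite[Section 2]{EKL} gave another argument for functions
of degree $d$, but it loses a factor $(Cd)^d$ where a constant noise rate
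requires $C^d$.

Our proof borrows the following ideas. Splitting off one coordinate is the
classical induction mentioned above. For scalars, the estimate behind Lemma
\ref{lem:four} appears, with the same constants, in the proof of
\cite[Lemma 3.1]{KLLM}, and the division into two cases in Lemma \ref{lem:q} is
modelled on \cite[Lemma 7.3]{KLLM}. For vectors, one-step estimates of this type
are familiar from Rosenthal inequalities for martingales (see e.g.\ \cite{Pin}).
The closest precedent that we know for our use of vectors is a remark of Gin\'e,
Lata{\l}a and Zinn \cite[end of Section 2.2]{GLZ}, who indicate how to bound
moments of decoupled $U$-statistics by an induction on the order in which
partial sums are regarded as $L^2$-valued. What we have not seen elsewhere is
the observation that globalness is inherited by the vector-valued function
produced at each step, so that the induction closes by itself.

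\medskip

Section \ref{sec:not} fixes notation and Section \ref{sec:hyp} proves Theorem
\ref{thm:main}. The rest of the paper is not needed for that proof: Section
\ref{sec:gen} treats other norms and product spaces, and Section \ref{sec:rem}
has some remarks on the constants.

\section{Notations} \label{sec:not}

We work with functions $f\colon\{0,1\}^n\to\R^m$. We write $|\cdot|$ for the
Euclidean norm and $\|f\|_q^q=\E|f|^q$. The operators $\T_\rho$ and $\partial_S$
act on each component separately, and $\I_S(f)=\|\partial_Sf\|_2^2$ as before.

For $n\ge1$ let $z=x_n-p$ and $\sigma^2=p(1-p)$, so that $\E z=0$,
$\E z^2=\sigma^2$ and $|z|\le1$. We can write
\[
f=g+zh,\qquad\text{where } g=\E_{x_n}f \text{ and } h=\partial_nf
\]
are functions on $\{0,1\}^{n-1}$. In Definition \ref{def:noise} we have
$\E[\mathbf y_n-p]=\rho z$, so
\begin{equation} \label{eq:noise}
\T_\rho f=\T_\rho g+\rho z\,\T_\rho h.
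\end{equation}
For $S\subseteq[n-1]$ we have $\partial_Sf=\partial_Sg+z\,\partial_Sh$ and
$\partial_{S\cup\{n\}}f=\partial_Sh$, so
\begin{equation} \label{eq:inf}
\I_S(f)=\I_S(g)+\sigma^2\I_S(h)
\qquad\text{and}\qquad \I_{S\cup\{n\}}(f)=\I_S(h).
\end{equation}
In particular, $\|f\|_2^2=\|g\|_2^2+\sigma^2\|h\|_2^2$.

\section{Hypercontractivity of vector-valued global functions} \label{sec:hyp}

Let us first explain why vectors help. We want to show
$\|\T_\rho f\|_4^4\le M\|f\|_2^2$, where $M$ bounds the generalised influences.
The fourth moment of \eqref{eq:noise} contains a multiple of
$\sigma^2\E[(\T_\rho g)^2(\T_\rho h)^2]$. The classical induction separates the
two factors by Cauchy--Schwarz. Here that would give
$M\sigma^2\|g\|_2\|h\|_2$, whereas we can only afford $M\sigma^2\|h\|_2^2$.
So we leave the factors together, and view this term as part of the fourth
moment of one function whose components are $g$ and a multiple of $h$.

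The following lemma puts the expansion in the required form. All random vectors
in this paper take finitely many values.

\begin{lem} \label{lem:four}
If $u\in\R^m$ and $W$ is a random vector in $\R^m$ with mean zero, then
\[
\E|u+W|^4\le\big(|u|^2+4\,\E|W|^2\big)^2+3\,\E|W|^4.
\]
\end{lem}

\begin{proof}
Let $t=\langle u,W\rangle$. Squaring $|u+W|^2=|u|^2+2t+|W|^2$, and then using
$4t|W|^2\le2t^2+2|W|^4$ and $t^2\le|u|^2|W|^2$, we get
\[
|u+W|^4\le|u|^4+4|u|^2t+8|u|^2|W|^2+3|W|^4.
\]
Now take expectations, note that $\E t=0$, and complete the square.
\end{proof}

Theorem \ref{thm:main} is the case $m=1$, $M=\beta\|f\|_2^2$ of the next result.

\begin{thm} \label{thm:vec}
Let $\rho\ge0$ satisfy $4\rho^2+3\rho^4\le1$. If $f\colon\{0,1\}^n\to\R^m$ has
$\I_S(f)\le M$ for all $S\subseteq[n]$, then
$\|\T_\rho f\|_4^4\le M\|f\|_2^2$.
\end{thm}

\begin{proof}
We use induction on $n$, for all $m$ at once. If $n=0$ then $\T_\rho f=f$ is a
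constant with $|f|^2=\I_\emptyset(f)\le M$, so $|f|^4\le M|f|^2$.

For $n\ge1$ write $f=g+zh$ and define
\[
F=(g,\,2\rho\sigma h)\colon\{0,1\}^{n-1}\to\R^{2m}.
\]
Fix $x_1,\dots,x_{n-1}$ and apply Lemma \ref{lem:four} to \eqref{eq:noise}, with
$u=\T_\rho g$ and $W=\rho z\,\T_\rho h$. Here $|u|^2+4\,\E|W|^2=|\T_\rho F|^2$,
and $\E|W|^4\le\rho^4\sigma^2|\T_\rho h|^4$ as $z^4\le z^2$. Averaging over
$x_1,\dots,x_{n-1}$ gives
\begin{equation} \label{eq:step}
\|\T_\rho f\|_4^4\le\|\T_\rho F\|_4^4+3\rho^4\sigma^2\|\T_\rho h\|_4^4.
\end{equation}
By \eqref{eq:inf} and $4\rho^2\le1$, every $S\subseteq[n-1]$ satisfies
\begin{equation} \label{eq:inherit}
\I_S(F)=\I_S(g)+4\rho^2\sigma^2\I_S(h)\le\I_S(f)
\qquad\text{and}\qquad \I_S(h)=\I_{S\cup\{n\}}(f).
\end{equation}
So the induction hypothesis applies to both $F$ and $h$ with the same $M$, and
\begin{align*}
\|\T_\rho f\|_4^4
&\le M\|F\|_2^2+3\rho^4\sigma^2M\|h\|_2^2\\
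&=M\big(\|g\|_2^2+(4\rho^2+3\rho^4)\sigma^2\|h\|_2^2\big)
\le M\|f\|_2^2. \qedhere
\end{align*}
\end{proof}

\section{General norms and product spaces} \label{sec:gen}

To pass to other norms we only need a substitute for Lemma \ref{lem:four}.
In this section $q>2$ is real, logarithms are natural, and
\[
\rho_q=\frac{\log(2q)}{4q}.
\]

\subsection{General norms}

\begin{lem} \label{lem:q}
If $0\le\rho\le\rho_q$, $u\in\R^m$ and $V$ is a random vector in $\R^m$ with
mean zero, then
\[
\E|u+\rho V|^q\le\big(|u|^2+\tfrac12\E|V|^2\big)^{q/2}+\tfrac12\E|V|^q.
\]
\end{lem}

\begin{proof}
The function $y\mapsto|y|^q$ is twice continuously differentiable, and its
Hessian has operator norm $q(q-1)|y|^{q-2}$. By Taylor's theorem,
\[
|u+\rho V|^q\le|u|^q+q\rho|u|^{q-2}\langle u,V\rangle+R,
\quad\text{where } R=\tfrac12(q\rho)^2(|u|+\rho|V|)^{q-2}|V|^2.
\]
The inequality $\log s\le s/2$, applied with $s=2q$ and with $s=(2q)^{1/4}$,
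gives $\rho\le\frac14$ and $(q\rho)^2\le\frac14\sqrt{2q}$. If $|V|\le2|u|$
then, as $(1+2\rho)^{q-2}\le e^{2q\rho}\le\sqrt{2q}$, we have
\[
R\le\tfrac q4|u|^{q-2}|V|^2.
\]
If $|V|>2|u|$ then, as $\sqrt{2q}\,(3/4)^{q-2}$ is decreasing for $q\ge2$, we
have
\[
R\le\tfrac18\sqrt{2q}\,(3/4)^{q-2}|V|^q\le\tfrac12|V|^q.
\]
Hence $\E|u+\rho V|^q\le|u|^q+\frac q4|u|^{q-2}\E|V|^2+\frac12\E|V|^q$. By
convexity of $s\mapsto s^{q/2}$, the first two terms sum to at most
$(|u|^2+\frac12\E|V|^2)^{q/2}$.
\end{proof}

For real-valued functions and the smaller range $\rho\le(2q)^{-3/2}$, the
following inequality appears in \cite[Section 7.1]{KLLM}.

\begin{thm}
Let $0\le\rho\le\rho_q$. If $f\colon\{0,1\}^n\to\R^m$ has $\I_S(f)\le M$ for all
$S\subseteq[n]$, then $\|\T_\rho f\|_q^q\le M^{q/2-1}\|f\|_2^2$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being immediate from $|f|^2\le M$. Write
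$f=g+zh$ and let $F=(g,\sigma h/\sqrt2)$. By \eqref{eq:inf}, all generalised
influences of $F$ and $h$ are at most $M$. Applying Lemma \ref{lem:q} with
$u=\T_\rho g$ and $V=z\,\T_\rho h$, and using $\E|z|^q\le\sigma^2$, we obtain
\begin{align*}
\|\T_\rho f\|_q^q&\le\|\T_\rho F\|_q^q+\tfrac12\sigma^2\|\T_\rho h\|_q^q\\
&\le M^{q/2-1}\big(\|F\|_2^2+\tfrac12\sigma^2\|h\|_2^2\big)
=M^{q/2-1}\|f\|_2^2. \qedhere
\end{align*}
\end{proof}

\subsection{Product spaces}

Let $(\Omega,\nu)=\prod_{i=1}^n(\Omega_i,\nu_i)$ be a product of finite
probability spaces, with $\T_\rho$ as in Definition \ref{def:noise}. As in
\cite{KLM}, we now measure globalness by restrictions: we call
$f\colon\Omega\to\R^m$ \emph{$(r,\gamma)$-global} if
$\|f_{S\to x}\|_2\le r^{|S|}\gamma$ for all $S\subseteq[n]$ and
$x\in\prod_{i\in S}\Omega_i$.

\begin{thm} \label{thm:prod}
Let $r\ge1$ and $0\le\rho\le\rho_q/(r+1)$. If $f\colon\Omega\to\R^m$ is
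$(r,\gamma)$-global, then $\|\T_\rho f\|_q^q\le\gamma^{q-2}\|f\|_2^2$.
\end{thm}

Taking $m=1$ and $\gamma=\|f\|_2$ gives $\|\T_\rho f\|_q\le\|f\|_2$. This is the
theorem of Keller, Lifshitz and Marcus \cite{KLM}, who proved it for
$\rho\le\frac{\log q}{32rq}$ and showed that the order $\frac{\log q}{q}$ cannot
be improved.

\begin{proof}
Again we use induction on $n$, and the case $n=0$ is immediate. Let
$g=\E_{x_n}f$, let $h_\omega=(f_{n\to\omega}-g)/(r+1)$ for $\omega\in\Omega_n$,
and let
\[
F=\Big(g,\ \big(\sqrt{\nu_n(\omega)/2}\;h_\omega\big)_{\omega\in\Omega_n}\Big).
\]
We have $\E_\omega h_\omega=0$ and
$(\T_\rho f)_{n\to\omega}=\T_\rho g+(r+1)\rho\,\T_\rho h_\omega$. So Lemma
\ref{lem:q}, with $(r+1)\rho$ in place of $\rho$, gives
\[
\|\T_\rho f\|_q^q\le\|\T_\rho F\|_q^q+\tfrac12\E_\omega\|\T_\rho h_\omega\|_q^q.
\]
For any $S\subseteq[n-1]$ and any $x$, as $\E_\omega h_\omega=0$ we have
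\begin{equation} \label{eq:orth}
\|f_{S\to x}\|_2^2
=\|g_{S\to x}\|_2^2+(r+1)^2\,\E_\omega\|(h_\omega)_{S\to x}\|_2^2
\ge\|F_{S\to x}\|_2^2.
\end{equation}
Thus $F$ and $g$ are $(r,\gamma)$-global. So is each $h_\omega$, since the
triangle inequality gives
$(r+1)\|(h_\omega)_{S\to x}\|_2\le r^{|S|+1}\gamma+r^{|S|}\gamma$. By the
induction hypothesis, and then \eqref{eq:orth} with $S=\emptyset$,
\[
\|\T_\rho f\|_q^q
\le\gamma^{q-2}\big(\|g\|_2^2+\E_\omega\|h_\omega\|_2^2\big)
\le\gamma^{q-2}\|f\|_2^2. \qedhere
\]
\end{proof}

\section{Concluding remarks} \label{sec:rem}

The proof in \cite{KLLM} passes through an estimate that holds for every $f$
and is of interest in itself: for $\rho\le1/\sqrt{12}$, their Theorem 3.4 gives
\[
\|\T_\rho f\|_4^4\le\sum_{S\subseteq[n]}(3\rho^4\sigma^2)^{|S|}\,\I_S(f)^2.
\]
We did not need this, but it follows for all $\rho\le1/2$ by the same induction:
apply it to $F$ and $h$ in \eqref{eq:step}, and use \eqref{eq:inherit}.

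There is little room to improve the noise rate in Theorem \ref{thm:main}.
Take $n=1$ and $f=1+z$, which has $1$-small generalised influences. As $p\to0$,
\[
\|f\|_2^4=1+2p+O(p^2)\qquad\text{and}\qquad
\|\T_\rho f\|_4^4=1+(6\rho^2+4\rho^3+\rho^4)p+O(p^2).
\]
So the conclusion can hold for all $p$ only if $6\rho^2+4\rho^3+\rho^4\le2$,
which fails at $\rho=1/2$. The best rate therefore lies between $0.46$ and
$0.5$; we do not know its exact value.

\begin{thebibliography}{99}

\bibitem{Bec} W. Beckner, Inequalities in Fourier analysis,
\emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{Bon} A. Bonami, \'Etude des coefficients de Fourier des fonctions de
$L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{EKL} D. Ellis, G. Kindler and N. Lifshitz, An analogue of Bonami's
Lemma for functions on spaces of linear maps, and 2-2 Games, arXiv:2209.04243.

\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn, Exponential and moment
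inequalities for $U$-statistics, in \emph{High Dimensional Probability II},
Birkh\"auser, 2000; arXiv:math/0003228.

\bibitem{GS} B. Green and M. Sawhney, New bounds for the
Furstenberg--S\'ark\"ozy theorem, arXiv:2411.17448.

\bibitem{Gro} L. Gross, Logarithmic Sobolev inequalities,
\emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{Hop} M. Hopkins, Hypercontractivity on HDX II: Symmetrization and
$q$-norms, arXiv:2408.16687.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer,
Hypercontractivity for global functions and sharp thresholds,
\emph{J. Amer. Math. Soc.} 37 (2024), 245--279. Numbering follows the
June 2019 version, arXiv:1906.05568.

\bibitem{KLM} N. Keller, N. Lifshitz and O. Marcus, Sharp hypercontractivity
for global functions, arXiv:2307.01356.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions},
Cambridge University Press, 2014.

\bibitem{Pin} I. Pinelis, Rosenthal-type inequalities for martingales in
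2-smooth Banach spaces, arXiv:1212.1912.

\bibitem{Zha} Y. Zhao, \emph{Generalizations and applications of
hypercontractivity and small-set expansion}, PhD thesis,
Carnegie Mellon University, 2021.

\end{thebibliography}

\end{document}
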